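\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the min-max principle\\ for operators with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dolbeault, Esteban and S\'er\'e on the eigenvalues of a self-adjoint operator in a gap of its essential spectrum. Each of the two inequalities is obtained by completing a square; the harder one also uses an orthogonal projection, which supplies test vectors for the inverse of the operator. No question of closability arises. The theorem is therefore proved under its original form-domain hypothesis, which is weaker than that of the 2022 erratum.
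\end{abstract}

\noindent{\bf AMS Subject Classification:} 47A75; 47B25, 49R05, 81Q10.

\medskip
\noindent{\bf Keywords:} Min-max principle, spectral gaps, quadratic forms, resolvent, Rayleigh--Ritz method.

\section{Introduction}

The purpose of this note is to derive the min-max principle of Dolbeault, Esteban and S\'er\'e \cite{DES,DESerr} directly from the spectral theorem.

The setting is as follows. Consider a self-adjoint operator $A$ in a Hilbert space $\cH$, and write $q$ for its quadratic form on the form-domain $\cF(A)=D(|A|^{1/2})$, so that $q(x)=(x,Ax)$ when $x\in D(A)$. Fix an orthogonal splitting $\cH=\cH_+\oplus\cH_-$, with projectors $\Lambda_\pm$, and a subspace $F$ of $D(A)$ which is dense for the graph norm. The first two hypotheses are
\begin{itemize}
\item[$(i)$] $F_\pm:=\Lambda_\pm F\subset\cF(A)$,
\item[$(ii)$] $\displaystyle a:=\sup_{y\in F_-\setminus\{0\}}\frac{q(y)}{\|y\|^2}<+\infty$.
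\end{itemize}
With the convention $\inf\emptyset=+\infty$, set
\begin{equation}\label{minmax}
\lambda_k:=\inf_{\substack{V\text{ subspace of }F_+\\ \dim V=k}}\ \
\sup_{x\in(V\oplus F_-)\setminus\{0\}}\frac{q(x)}{\|x\|^2}\,,\qquad k\ge1\,.
\end{equation}
This sequence is nondecreasing, and the third hypothesis bears on its first term:
\begin{itemize}
\item[$(iii)$] $\lambda_1>a$.
\end{itemize}
Put $b:=\inf\big(\sigma_{\rm ess}(A)\cap(a,+\infty)\big)$, and list the eigenvalues of $A$ in $(a,b)$ as $\mu_1\le\mu_2\le\dots$, repeating each according to its multiplicity. If the list is finite or empty, all the remaining $\mu_k$ are set equal to $b$.

\begin{theorem}\label{main}
If $(i)$, $(ii)$ and $(iii)$ hold, then $\lambda_k=\mu_k$ for every $k\ge1$. Moreover, $b=\lim_{k\to\infty}\lambda_k=\sup_k\lambda_k>a$.
\end{theorem}

Formula \eqref{minmax} comes from the work of Talman \cite{Ta} and Datta and Devaiah \cite{DD} on Dirac operators, and its mathematical study began with Esteban and S\'er\'e \cite{ES}. Abstract theorems were obtained by Griesemer and Siedentop \cite{GS} and by Griesemer, Lewis and Siedentop \cite{GLS}; see also Seelmann \cite{Se}. The proof in \cite{GLS} is short, but these theorems rest on conditions linking $\Lambda_+$ to the spectral projectors of $A$, in place of $(iii)$.

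Theorem \ref{main} is \cite[Theorem 1.1]{DES}, as stated in 2000. Schimmer, Solovej and Tokus \cite{SST} found that its proof left some closability questions unsettled, and resolved them when $\Lambda_-A|_{F_-}$ is essentially self-adjoint. The erratum \cite{DESerr} dispenses with that condition, but strengthens $(i)$ to $F_\pm\subset D(A)$. A version for quadratic forms is due to Morozov and M\"uller \cite{MM}. The papers \cite{SST,DES23} also construct distinguished extensions of symmetric operators, and \cite{DES23} allows finitely many levels to equal $a$; we do not treat these further questions.

The proofs in \cite{DES,DESerr,DES23,MM,SST} follow a common scheme. Maximization over $F_-$ gives a Schur complement depending on an energy $E$. It is shown to be semibounded and closable, and so defines a self-adjoint operator $T_E$. Estimates comparing different energies identify $\lambda_k$ as the zero of the $k$-th min-max level of $T_E$. Finally, approximate null vectors of $T_{\lambda_k}$ are converted into spectral information on $A$.

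The proof below uses no auxiliary self-adjoint operator, no closed form and no comparison between energies. After a shift which makes $a<0<\lambda_1$, we show that any trial space in \eqref{minmax} with supremum less than $E$ produces a $k$-dimensional space on which $(u,A^{-1}u)\ge\|u\|^2/E$. The spectral theorem then gives $\mu_k\le E$.

Several ingredients are borrowed. The inequality $\lambda_k\le\mu_k$ goes back to \cite{GS}. We prove it with the form $((A-a)z,(A-E)z)$ of the Temple--Kato bounds \cite{Ka}; for $k=1$, compare the remark following Theorem 1 in \cite{SST}. Our test vectors $u$ are the partial maximizers of \cite{DES}, and the core is used, as in that paper, through an estimate of the maximum over $F_-$ in the graph norm. Applying the Rayleigh--Ritz method to an inverse is the idea behind Lehmann's bounds \cite{Le}, and was proposed for Dirac operators by Hill and Krauthauser \cite{HK}. The step which appears to be new is Lemma \ref{lower}, which connects this idea with \eqref{minmax}.

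Section 2 contains the whole proof. In Section 3 we observe that it also covers the setting of \cite{MM}. Section 4 gives an example in which $(i)$--$(iii)$ hold although the closability needed in \cite{DES} fails.

\section{Proof of Theorem \ref{main}.}

By $(i)$, the form $q$ is defined on $F_+\oplus F_-$, and this space contains $F$. We shall use the expansion
\begin{equation}\label{expand}
q(x+z)=q(x)+2\re(Az,x)+(z,Az)\,,\qquad x\in F_+\oplus F_-\,,\ z\in F\,,
\end{equation}
and the elementary inequality
\begin{equation}\label{square}
2\re(r,y)-c\,\|y\|^2\le\|r\|^2/c\,,\qquad r,y\in\cH\,,\ c>0\,.
\end{equation}
We may suppose that $a$ is finite.\footnote{If $F_-=\{0\}$, then $a=-\infty$. In that case let $a$ stand for any real number below $\lambda_1$. The proof only uses $q(y)\le a\|y\|^2$ on $F_-$, and \eqref{gap}, valid for each such number, shows that $b$ and the $\mu_k$ are unaffected.} For real $E>a$, let $N(E)$ be the rank, possibly infinite, of the spectral projector $\chi_{(a,E)}(A)$. The first lemma does not require $(iii)$.

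\begin{lemma}\label{upper}
Assume $(i)$ and $(ii)$. If $E>a$ and $N(E)\ge k$, then $\lambda_k\le E$.
\end{lemma}

\begin{proof}
The quadratic form $g(z):=((A-a)z,(A-E)z)$ is continuous on $D(A)$ for the graph norm. It is negative definite on the range of $\chi_{(a,E)}(A)$, because $(t-a)(t-E)<0$ for $a<t<E$. Take $k$ independent vectors in this range and approximate them in the graph norm by vectors of $F$. Negative definiteness of a $k\times k$ Hermitian matrix is an open condition, so we obtain a $k$-dimensional space $Z\subset F$ on which $g$ is negative definite.

For $z\in Z\setminus\{0\}$ and $y\in F_-$, we get from \eqref{expand}, $(ii)$ and \eqref{square}
\begin{align*}
q(z+y)-E\|z+y\|^2
&\le(z,(A-E)z)+2\re((A-E)z,y)-(E-a)\|y\|^2\\
&\le(z,(A-E)z)+\frac{\|(A-E)z\|^2}{E-a}=\frac{g(z)}{E-a}<0\,.
\end{align*}
The choice $y=-\Lambda_-z$ shows that $\Lambda_+z\ne0$. Hence $V:=\Lambda_+Z$ is a $k$-dimensional subspace of $F_+$. By the above inequality and $(ii)$, we have $q\le E\|\cdot\|^2$ on $Z+F_-=V\oplus F_-$.
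\end{proof}

{\it From now on, $(iii)$ is also assumed.} For $k=1$, the lemma says that $N(E)=0$ whenever $a<E<\lambda_1$, that is,
\begin{equation}\label{gap}
\sigma(A)\cap(a,\lambda_1)=\emptyset\,.
\end{equation}
Thus $b\ge\lambda_1>a$, and the spectrum in $(a,b)$ consists of eigenvalues of finite multiplicity which can accumulate only at $b$. Since $N(E)=\infty$ for $E>b$, it follows that
\begin{equation}\label{count}
\mu_k=\inf\{E>a:\ N(E)\ge k\}\qquad\text{and}\qquad\lim_{k\to\infty}\mu_k=b\,.
\end{equation}
Lemma \ref{upper} therefore gives $\lambda_k\le\mu_k$.

Adding a constant to $A$ shifts $a$, $b$, $\lambda_k$ and $\mu_k$ by that constant. To prove the reverse inequality, we may thus suppose that
\begin{equation}\label{shift}
a<0<\lambda_1\,.
\end{equation}
By \eqref{gap}, $A$ then has a bounded inverse.

\begin{lemma}\label{lower}
Assume $(i)$, $(ii)$ and \eqref{shift}. If $\lambda_k<E<+\infty$, there is a $k$-dimensional subspace $U$ of $\cH$ such that
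\begin{equation}\label{inverse}
(u,A^{-1}u)\ge\frac{\|u\|^2}{E}\,,\qquad\forall\,u\in U\,.
\end{equation}
\end{lemma}

\begin{proof}
{\sl First step: construction of $U$.} Note that $E>0$. Choose a $k$-dimensional space $V\subset F_+$ for which the supremum in \eqref{minmax} is less than $E$. On $W:=V\oplus F_-$, the form $E\|x\|^2-q(x)$ is positive definite, so it defines a scalar product. Let $X$ be the corresponding abstract completion of $W$.

By $(ii)$, the inclusion $F_-\to\cH_-$ satisfies $(E-a)\|y\|^2\le\|y\|_X^2$. Extend this map by continuity to the closure of $F_-$ in $X$, and compose it with the orthogonal projection of $X$ onto that closure. Neither operation increases the operator norm. Restricting to $W$, we get a linear map $M:W\to\cH_-$ such that $My=y$ for $y\in F_-$, and
\begin{equation}\label{M}
(E-a)\|Mx\|^2\le E\|x\|^2-q(x)\,,\qquad\forall\,x\in W\,.
\end{equation}
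Set $U:=\{v-Mv:\ v\in V\}$. Since $\Lambda_+(v-Mv)=v$, this space has dimension $k$.

\medskip
{\sl Second step: proof of \eqref{inverse}.} Fix $u=v-Mv\in U$, and let $z\in F$. We claim that
\[
q(x-z)\ge0\qquad\text{for some }x\in v+F_-\,.
\]
Indeed, $x-z$ ranges over $w+F_-$, where $w:=v-\Lambda_+z\in F_+$. If $w=0$, this set contains $0$. If $w\neq0$, then $\lambda_1>0$ provides a vector of ${\rm Span}(w)\oplus F_-$ at which $q$ is positive. That vector is not in $F_-$, because $a<0$, so one of its multiples lies in $w+F_-$. This proves the claim.

Take such an $x$, and put $m:=Mx$. As $M(x-v)=x-v$, we have $x=u+m$, and \eqref{M} reads
\[
q(x)\le E\|u+m\|^2-(E-a)\|m\|^2=E\|u\|^2+2\re(Eu,m)-|a|\,\|m\|^2\,.
\]
Using \eqref{expand} and then \eqref{square}, we obtain
\begin{align*}
0\le q(x-z)
&\le E\|u\|^2-2\re(Az,u)+(z,Az)+2\re(Eu-Az,m)-|a|\,\|m\|^2\\
&\le E\|u\|^2-2\re(Az,u)+(z,Az)+\frac{\|Eu-Az\|^2}{|a|}\,.
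\end{align*}
The last expression does not involve $x$, and it is continuous in $z$ for the graph norm. Being nonnegative for all $z\in F$, it is nonnegative for all $z\in D(A)$. At $z=EA^{-1}u$ it equals $E^2(u,A^{-1}u)-E\|u\|^2$, which proves \eqref{inverse}.
\end{proof}

We can now conclude. Let $E>\lambda_k$ be real, and take $U$ as in Lemma \ref{lower}. We have $1/t<1/E$ for every $t\in\sigma(A)\setminus(0,E]$. By the spectral theorem, any $u\ne0$ with $\chi_{(0,E]}(A)u=0$ therefore satisfies $(u,A^{-1}u)<\|u\|^2/E$. So $\chi_{(0,E]}(A)$ is injective on $U$, and its rank is at least $k$. Hence $N(E')\ge k$ for all $E'>E$, and $\mu_k\le E$ by \eqref{count}. This shows that $\mu_k\le\lambda_k$, and thus $\lambda_k=\mu_k$. The assertion on $b$ follows from \eqref{gap} and \eqref{count}. \hfill$\square$

\begin{rem}
When $F_\pm\subset D(A)$, the vector $v-Mv$ is the one denoted by $v+L_Ev$ in \cite{DES,DESerr}. Closability plays no role here because $X$ is never identified with a subspace of $\cH$: the extension of the inclusion $F_-\to\cH_-$ is allowed to have a kernel.
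\end{rem}

\section{An abstract principle for quadratic forms.}

For singular perturbations, the natural quadratic form may be given on a space which is not known to be $\cF(A)$. This makes no difference to the argument.

\begin{theorem}\label{forms}
Let $A$ be self-adjoint with core $F$, and let $\cD$ be a subspace of $\cH$ such that $F\subset\cD$ and $\Lambda_\pm\cD\subset\cD$. Let $q$ be any Hermitian form on $\cD$ satisfying
\[
q(z,x)=(Az,x)\,,\qquad\forall\,z\in F\,,\ x\in\cD\,.
\]
Define $a$ and $\lambda_k$ using this form and the spaces $F_\pm:=\Lambda_\pm\cD$. If $(ii)$ and $(iii)$ hold, then so do the conclusions of Theorem \ref{main}.
\end{theorem}

\begin{proof}
In Section 2, hypothesis $(i)$ and the definition of $q$ were used only through the inclusions $\Lambda_\pm F\subset F_\pm\subset\cH_\pm$ and the fact that $q$ is a Hermitian form on $F_+\oplus F_-$ satisfying \eqref{expand}. These properties hold here.
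\end{proof}

With $F=D(A)$, this contains the abstract min-max theorem of Morozov and M\"uller \cite{MM}, which they apply to Dirac--Coulomb operators with $\cD=H^{1/2}(\mathbb R^3,\mathbb C^4)$. It is observed in \cite[Section 1]{DES23} that the proof in \cite{MM} seems to be affected by the same closability problems as that of \cite{DES}. Theorem \ref{forms} shows that their statement holds with no extra hypothesis.

\section{An example: a Dirac-type operator.}

Hypothesis $(i)$ was strengthened in \cite{DESerr} in order to guarantee that $-q$ is closable on $F_-$. We show that this closability does not follow from $(i)$--$(iii)$.

On $\ell^2=\ell^2(\{1,2,\dots\})$, let $B$ be the multiplication by $n$, and let $Q:=D(B^{1/2})$, with its graph norm. In $\cH=\ell^2\times\ell^2$, take
\[
A=\begin{pmatrix}1&B\\ B&-1\end{pmatrix},\qquad F=D(A)=D(B)\times D(B)\,,
\]
so that $\cF(A)=Q\times Q$. Let $K$ be the symmetric operator with matrix $K_{mn}=(mn)^{-1/2}(m+n)^{-1}$. Estimating Hilbert--Schmidt norms, we find
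\[
\|K\|^2\le\sum_{m,n}\frac1{4m^2n^2}<1\,,\qquad
\|B^{1/2}K\|^2\le\sum_{m,n}\frac1{n(m+n)^2}<\infty\,,
\]
so $K$ maps $\ell^2$ continuously into $Q$. We use the orthogonal splitting
\[
\cH_+=\Big\{\binom{\varphi}{K\varphi}:\ \varphi\in\ell^2\Big\}\,,\qquad
\cH_-=\Big\{\binom{-K\psi}{\psi}:\ \psi\in\ell^2\Big\}\,.
\]
The parameters $\varphi,\psi$ of the two components of $\binom fh$ satisfy $\varphi=f+K\psi$ and $\psi=h-K\varphi$. Hence $\Lambda_\pm$ are bounded on $\cF(A)$. This proves $(i)$, and shows that $F_-$ is dense in $\cH_-\cap\cF(A)$ for the norm of $\cF(A)$.

For $\psi\in Q$, put $\delta(\psi):=\sum_nn^{-1/2}\psi_n$. This series converges absolutely, and
\[
2\re(B^{1/2}K\psi,B^{1/2}\psi)=\sum_{m,n}(m+n)K_{mn}\overline{\psi_m}\,\psi_n=|\delta(\psi)|^2\,.
\]
Consequently,
\[
q\binom{\psi}{K\psi}=-\,q\binom{-K\psi}{\psi}=\|\psi\|^2-\|K\psi\|^2+|\delta(\psi)|^2\,.
\]
With $c:=(1-\|K\|^2)/(1+\|K\|^2)>0$, this gives $a\le-c$ and $\lambda_1\ge c$, so $(ii)$ and $(iii)$ hold.

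The functional $\delta$ is continuous on $Q$, but unbounded for the norm of $\ell^2$. By density, there are vectors $y_j=\binom{-K\psi_j}{\psi_j}\in F_-$ with $\|y_j\|\to0$ and $\delta(\psi_j)=1$. Then $q(y_j-y_l)\to0$ as $j,l\to\infty$, whereas $q(y_j)\to-1$. Thus $-q$ is not closable on $F_-$, although Theorem \ref{main} applies.

\end{document}
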